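\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\grad}{\nabla}
\newcommand{\symdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Majority has the least surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Talagrand measured the surface area of a set $A \subset \{0,1\}^n$ by
$\E \sqrt{h_A}$, where $h_A(x)$ counts the edges that leave $A$ at $x$.
Durcik et al.\ recently showed that a set of measure $1/2$ has surface area at
least $1/2$, with equality for a dictator. To our knowledge, no better bound was
known for sets without influential coordinates, although the natural candidate,
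majority, has surface area tending to $1/\sqrt\pi \approx 0.564$.

We close this gap at every fixed measure: among sets with small influences,
unweighted majorities have asymptotically the least surface area, and every nearly
optimal set is close to one of them. The proof goes through an isoperimetric
inequality for arbitrary product measures, which also gives the optimal constant
in Margulis' sharp threshold theorem.
\end{abstract}

\section{Introduction}

How small can the boundary of a set $A \subset \{0,1\}^n$ be? The answer depends
on how the boundary is measured. Subcubes have the fewest boundary edges, while
Hamming balls have the fewest boundary vertices. In this work we use a quantity,
due to Talagrand~\cite{Talagrand}, that lies between the two. For $x \in A$, let
$h_A(x)$ be the number of neighbors of $x$ outside $A$, and set $h_A(x) = 0$ for
$x \notin A$. The surface area of $A$ is $\E \sqrt{h_A}$, where the expectation is
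with respect to the uniform measure $\mu$. This quantity is the discrete
counterpart of Gaussian surface area. It and its variants are used in the study
of sharp thresholds~\cite{Talagrand,TZ}, noise sensitivity~\cite{EG,EKLM} and
monotonicity testing~\cite{KMS}.

\paragraph{Lower bounds on surface area}
Write $\phi$ and $\Phi$ for the standard Gaussian density and distribution
function, and let $I = \phi \circ \Phi^{-1}$ be the Gaussian isoperimetric
profile. Strengthening an inequality of Margulis~\cite{Margulis}, Talagrand proved
that $\E\sqrt{h_A} \ge c\, I(\mu(A))$ for a universal $c > 0$.
Bobkov~\cite{Bobkov} proved the two-sided bound
\begin{equation}\label{eq:bobkov}
 \E\sqrt{h_A} + \E\sqrt{h_{A^c}} \ge 2 I(\mu(A)),
\end{equation}
and explicit one-sided bounds were given by Bobkov and G\"otze~\cite{BG} and by
Tillich and Z\'emor~\cite{TZ}. Following work of Kahn and Park~\cite{KP},
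Durcik et al.~\cite{DIRX} showed that
$\E\sqrt{h_A} \ge \mu(A) \sqrt{\log_2(1/\mu(A))}$ whenever $\mu(A) \le 1/2$.
This is an equality for subcubes. In particular, the best set of measure $1/2$ is
the dictator $\{x : x_1 = 1\}$.

\paragraph{Surface area and influences}
The influence of the $i$th coordinate on $A$ is the probability that flipping it
changes $1_A$. For noise stability, as for surface area, the dictator is optimal.
There, the Majority is Stablest theorem of Mossel et al.~\cite{MOO} says that
majority takes over once influential coordinates are forbidden. Does the same
happen for surface area? By the local central limit theorem, a Hamming ball whose
measure tends to $\alpha \in (0,1)$ has surface area tending to
$\sqrt 2\, I(\alpha)$ as $n \to \infty$. This exceeds all of the bounds above.
Eldan and Gross~\cite{EG} (see also~\cite{EKLM}) improved Talagrand's inequality
when the sum of the squared influences is small, but for majority that sum is of
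constant order.

Our first result is that majority is indeed optimal.

\begin{theorem}\label{thm:cube}
 There is a universal constant $C$ such that if every coordinate has influence
 at most $\tau \le 1/10$ on $A \subset \{0,1\}^n$, then
 \[
  \E\sqrt{h_A} \ge \sqrt 2\, I(\mu(A))
  - C \frac{\log\log(1/\tau)}{\sqrt{\log(1/\tau)}}.
 \]
\end{theorem}

Applied to $A$ and to its complement, this improves~\eqref{eq:bobkov} by a factor
of $\sqrt 2$ as $\tau \to 0$.

Noise stability cannot tell majority apart from other half-spaces with small
influences: all of them are asymptotically optimal, and they are essentially the
only optimal sets~\cite{MN}. Surface area is more selective, since it forces all
of the voters who matter to have the same weight.

\begin{theorem}\label{thm:cube-unique}
 For every $\alpha \in (0,1)$ and $\epsilon > 0$ there is a $\delta > 0$ with the
 following property. Suppose that all influences on $A \subset \{0,1\}^n$ are at
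 most $\delta$, that $|\mu(A) - \alpha| \le \delta$, and that
 $\E\sqrt{h_A} \le \sqrt 2\, I(\alpha) + \delta$. Then there are
 $\sigma \in \{-1,0,1\}^n$ and $\theta \in \R$ with
 \[
  \mu\Big(A \symdiff \Big\{x : \sum_i \sigma_i x_i > \theta\Big\}\Big)
  \le \epsilon.
 \]
\end{theorem}

For example, doubling the weight of half of the voters in a large majority
multiplies its surface area by $(1 + \sqrt 2)/\sqrt 5 \approx 1.08$.

\begin{remark}
 Both theorems are asymptotic, and we do not identify an exact minimizer for a
 given $\tau$. Every majority on an odd number of bits satisfies
 $\E\big[1_{h_A > 0}\, 4^{h_A}/\binom{2h_A}{h_A}\big] = 1$. We do not know whether
 this expectation is at least $1$ for all sets of measure $1/2$.
\end{remark}

\paragraph{Surface area and sharp thresholds}
Let $\mu_p$ be the product measure under which each bit equals $1$ with
probability $p$. Margulis~\cite{Margulis} considered increasing sets $A$ for which
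$h_A \ge \Delta$ wherever $h_A > 0$, and showed that if $\Delta$ is large then
$\mu_p(A)$ has a sharp threshold in $p$. One example is the event that deleting a
random set of edges disconnects a $\Delta$-edge-connected graph. Another is the
event that random erasures make a linear code of minimum distance $\Delta$
undecodable. The best general estimate that we know of is due to Tillich and
Z\'emor~\cite{TZ}:
\begin{equation}\label{eq:tz}
 \frac{d}{dp}\mu_p(A) \ge \frac{\sqrt\Delta}{p\sqrt{2\log(1/p)}}\, I(\mu_p(A)).
\end{equation}
We find the asymptotically optimal constant, uniformly in $p$.

\begin{theorem}\label{thm:margulis}
 Let $A \subset \{0,1\}^n$ be increasing, with $h_A \ge \Delta$ wherever
 $h_A > 0$. If $0 < p < 1$ and $N = (1-p)\Delta \ge 1$, then
 \[
  \frac{d}{dp}\mu_p(A) \ge \frac{\sqrt\Delta}{p\sqrt{1-p}}
  \left(I(\mu_p(A)) - 3\sqrt{\frac{\log(16N)}{N}}\right).
 \]
\end{theorem}

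The leading coefficient is larger than the one in~\eqref{eq:tz} by a factor that
always exceeds $\sqrt 2$ and is unbounded as $p \to 0$. It cannot be improved.
Indeed, take $A = \{x : \sum_i x_i \ge \Delta\}$, and let $N \to \infty$ with
$\mu_p(A)$ bounded away from $0$ and $1$. The local central limit theorem shows
that the ratio of the two sides tends to one. This set is the failure event of a
maximum distance separable code. To leading order, then, such codes have the
flattest erasure threshold among linear codes with a given minimum distance and
threshold location.

\paragraph{Surface area in other product spaces}
We will deduce these results from statements about an arbitrary product of finite
probability spaces, with constants that do not depend on the factors. In that
setting, the hypothesis of small influences is replaced by the hypothesis that
the vertex boundary has small measure. On the uniform cube, we pass from the
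first hypothesis to the second by smoothing the set and thresholding it at a
random level.

\section{Product measures and vertex boundaries}

Let $(\Omega_i, \mu_i)$, $i = 1, \dots, n$, be finite probability spaces in which
every point has positive mass. From now on $(\Omega, \mu)$ denotes their product.
A \emph{move} is a pair $e = (i, a)$ with $a \in \Omega_i$, and $x^e$ is the
result of replacing the $i$th coordinate of $x$ by $a$. Let $\nu$ be the measure
on moves with $\nu(i, a) = \mu_i(a)$, and write $\grad_e f(x) = f(x) - f(x^e)$.
For $A \subset \Omega$, define
\[
 w_A(x) = \nu\{e : x \in A,\ x^e \notin A\}, \qquad
 \partial A = \{w_A > 0\}, \qquad
 \mu^+(A) = \E\sqrt{w_A}.
\]
Thus $w_A(x)$ is the rate at which we leave $A$ from $x$ if each coordinate is
resampled at rate one. On the uniform cube, $w_A = h_A/2$. For an increasing set
under $\mu_p$, we have $w_A = (1-p) h_A$.

Our error terms involve the function $\omega(v) = v\sqrt{\log(2/v)}$, with
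$\omega(0) = 0$. It is increasing and concave on $[0,1]$.

\begin{theorem}\label{thm:main}
 For every $A \subset \Omega$,
 \[
  \mu^+(A) \ge I(\mu(A)) - 8\,\omega(\mu(\partial A)).
 \]
\end{theorem}

The error term is optimal up to the constant $8$. To see this, take a dictator
under $\mu_p$ with $p \to 0$. Then $\mu(A) = \mu(\partial A) = p$ and
$\mu^+(A) \le p$, while $I(p) \sim p\sqrt{2\log(1/p)}$.

Theorem~\ref{thm:margulis} follows quickly. By the Margulis--Russo formula,
\[
 \frac{d}{dp}\mu_p(A) = \frac{\E h_A}{p}
 \ge \frac{\sqrt\Delta}{p}\,\E\sqrt{h_A}
 = \frac{\sqrt\Delta}{p\sqrt{1-p}}\,\mu_p^+(A).
\]
Since $I < 1/2$, we may assume that $\mu_p^+(A) \le 1/2$. As $w_A \ge N$ on
$\partial A$, this gives $\mu_p(\partial A) \le 1/(2\sqrt N)$. Now apply
Theorem~\ref{thm:main}, noting that
$8\,\omega(1/(2\sqrt N)) \le 3\sqrt{\log(16N)/N}$.

We will use a few standard properties of $I$. It is concave, symmetric about
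$1/2$ and zero at the endpoints, and so $|I(u) - I(v)| \le I(|u-v|)$. It satisfies
$I' = -\Phi^{-1}$ and $I I'' = -1$. Finally, $I(v) \le v\sqrt{2\log(1/v)}$ for all
$v \in (0,1]$, and $|I'(v)| \le \sqrt{2\log(1/v)}$ for $v \in (0, 1/2]$.

The proof of Theorem~\ref{thm:main} is an induction on $n$, as
in~\cite{Talagrand,Bobkov,BG,TZ,KP}. In such arguments, the constant is limited by
coordinates that cause a large jump in the measure of the sections of $A$. A large
jump creates many boundary vertices, and we will charge it to
$\mu(\partial A)$. Small jumps are handled by the following estimate, which loses
nothing to second order. Throughout, $Z'$ denotes an independent copy of $Z$, so
that $\E(Z - Z')_+^2 = \Var Z$.

\begin{lemma}\label{lem:jensen}
 Let $Z$ take values in a compact interval. On this interval, let $J$ be twice
 continuously differentiable, and let $\kappa \ge 0$ be continuous and
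 non-decreasing with $-J'' \le \kappa$. Then
 \[
  J(\E Z) - \E J(Z) \le \frac 12 \E\, \kappa(Z)(Z - Z')_+^2.
 \]
\end{lemma}

\begin{proof}
 Choose $F$ with $F'' = \kappa$. Since $J + F$ is convex, it is enough to bound
 $\E F(Z) - F(\E Z)$ by the right hand side. That inequality is linear in
 $\kappa$, and $\kappa$ is a non-negative mixture of functions $1_{(c,\infty)}$.
 So we may take $\kappa = 1_{(c,\infty)}$ and $F(z) = (z-c)_+^2/2$. Let
 $U = (Z-c)_+$ and $W = (c-Z)_+$. Checking cases shows that
 \[
  1_{Z > c}(Z - Z')_+^2 \ge (U - U')_+^2 + 2UW',
 \]
 and the right hand side has mean $\Var U + 2\,\E U\, \E W$. On the other hand,
 \[
  2\big(\E F(Z) - F(\E Z)\big) = \E U^2 - (\E U - \E W)_+^2
  \le \Var U + 2\,\E U\, \E W. \qedhere
 \]
\end{proof}

Because $I$ has infinite slope at the endpoints, we run the induction with a
Lipschitz substitute. Fix $L \ge 1$ and a smooth concave function $J$ on $[0,1]$
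such that
\begin{equation}\label{eq:J}
 J(0) = J(1) = 0, \qquad |J'| \le L, \qquad J J'' \ge -1.
\end{equation}
The next lemma is the one-dimensional inequality that drives the induction.

\begin{lemma}\label{lem:step}
 Let $Z$ take finitely many values in $[0,1]$, the smallest of which is $z_0$.
 Set $\beta = Z - z_0$, $g = \E[(Z - Z')_+^2 \mid Z]$, and
 \[
  T = \max_{0 \le c \le 1}
  \Big\{c J(Z) + \sqrt{1-c^2}\sqrt g + 5L(1-c)\beta\Big\}.
 \]
 Then $\E T \ge J(\E Z)$.
\end{lemma}

\begin{proof}
 The function $J(z) - 2L(z - z_0)$ is strictly decreasing, and it has a zero
 $z_1 \in [z_0, 1]$. Let $\tilde Z = \min\{Z, z_1\}$ and
 $\tilde g = \E[(\tilde Z - \tilde Z')_+^2 \mid Z]$. On $[z_0, z_1]$, the function
 $m(z) = J(z) - L(z - z_0)$ is non-increasing and satisfies
 \[
  L(z_1 - z_0) \le m(z) \le J(z).
 \]
 If $z_1 > z_0$, then Lemma~\ref{lem:jensen} applies to $\tilde Z$ with
 $\kappa = 1/m$. Since $J$ is $L$-Lipschitz, we obtain
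 \begin{equation}\label{eq:truncated}
  J(\E Z) - \E J(Z)
  \le \E\left[\frac{\tilde g}{2m(\tilde Z)} + 2L(Z - \tilde Z)\right].
 \end{equation}
 If $z_1 = z_0$ then $\tilde Z$ is constant, and~\eqref{eq:truncated} holds with
 the fraction replaced by zero. We will show that $T - J(Z)$ is always at least
 the quantity in brackets.

 Suppose first that $Z \ge z_1$. Then $J(Z) \le 2L\beta$, so taking $c = 0$ gives
 $T - J(Z) \ge 3L\beta$. Since $\tilde g \le (z_1 - z_0)^2$, the quantity in
 brackets is at most $\beta/2 + 2L\beta \le 3L\beta$.

 Now suppose that $Z < z_1$. Then $\tilde Z = Z$ and $\tilde g = g \le \beta^2$.
 Moreover $m(Z) > \beta$, so the number
 $y = m(Z) - \beta/2 = J(Z) - (L + \frac 12)\beta$ is positive. Replacing $5L$ by
 $L + \frac 12$ in the definition of $T$ and optimizing over $c$, we get
 \[
  T - J(Z) \ge \sqrt{y^2 + g} - y = \frac{g}{\sqrt{y^2 + g} + y}
  \ge \frac{g}{2y + \beta} = \frac{g}{2m(Z)}. \qedhere
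 \]
\end{proof}

\begin{lemma}\label{lem:induction}
 For every $A \subset \Omega$, we have
 $\mu^+(A) + 5L\mu(\partial A) \ge J(\mu(A))$.
\end{lemma}

\begin{proof}
 The left hand side is $\E\psi(w_A)$, where $\psi(w) = \sqrt w + 5L\, 1_{w > 0}$.
 If $n = 0$ then $\mu(A) \in \{0,1\}$ and there is nothing to prove. Otherwise,
 let $A_a \subset \Omega_1 \times \dots \times \Omega_{n-1}$ be the section of $A$
 at $x_n = a$, and let $Z(a)$ be its measure. We regard $Z$ as a random variable
 on $(\Omega_n, \mu_n)$ and use the notation of Lemma~\ref{lem:step}. We have
 \[
  w_A(x, a) = w_{A_a}(x) + r_a(x), \qquad \text{where} \quad
  r_a = \sum_{a'} \mu_n(a') 1_{A_a \setminus A_{a'}}.
 \]
 The measure of $A_a \setminus A_{a'}$ is at least $(Z(a) - Z(a'))_+$. It follows
 that $\Pr_x(r_a > 0) \ge \beta(a)$ and, by Minkowski's inequality, that
 $\E_x \sqrt{r_a} \ge \sqrt{g(a)}$.

 For $w, r \ge 0$ and $c \in [0,1]$, the Cauchy--Schwarz inequality gives
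 \[
  \psi(w + r) \ge c\,\psi(w) + \sqrt{1-c^2}\sqrt r + 5L(1-c) 1_{r > 0}.
 \]
 Average over $x$, apply the induction hypothesis to $A_a$, and maximize over $c$.
 The result is $\E_x \psi(w_A(x,a)) \ge T(a)$. Since $\E Z = \mu(A)$,
 Lemma~\ref{lem:step} finishes the proof.
\end{proof}

It remains to choose $J$. Let $V = \mu(\partial A)$. We may assume that $V > 0$,
since otherwise $A$ is empty or equal to $\Omega$. Set $\epsilon = V/2$ and
\[
 J(v) = I\big(\epsilon + (1 - 2\epsilon)v\big) - I(\epsilon), \qquad
 L = \sqrt{2\log(1/\epsilon)} \ge 1.
\]
The properties of $I$ listed above imply~\eqref{eq:J}. The point
$\epsilon + (1-2\epsilon)v$ lies between $v$ and $1/2$, and so
$J(v) \ge I(v) - I(\epsilon) \ge I(v) - \epsilon L$. By
Lemma~\ref{lem:induction},
\[
 \mu^+(A) \ge I(\mu(A)) - \frac{11}{2} V L \ge I(\mu(A)) - 8\,\omega(V),
\]
which proves Theorem~\ref{thm:main}.

For the rest of this section we work on the uniform cube.
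Theorem~\ref{thm:cube} does not follow directly from Theorem~\ref{thm:main},
because small influences do not force a small vertex boundary. For instance,
deleting a random $1/n$ fraction of the points of a majority leaves a constant
fraction of the cube on the boundary. To remove such defects, we smooth $1_A$ and
take a random level set. This construction was used in continuous spaces by
Kothari et al.~\cite{KNOW} and Neeman~\cite{Neeman}, who analyzed it with the
coarea formula.

The discrete coarea formula involves a Lorentz norm in place of the Euclidean
one. For a function $y$ on the set of moves, let
\[
 \|y\|_* = \int_0^\infty \sqrt{\nu\{y > r\}}\, dr.
\]
This is the $L^{2,1}(\nu)$ norm of $y_+$. Since the $L^{2,1}$ norm is monotone and
satisfies the triangle inequality~\cite{Lorentz}, the map $y \mapsto \|y\|_*$ is
convex. Note that $\|\grad 1_A(x)\|_* = \sqrt{w_A(x)}$. If
$f : \Omega \to [0,1]$ and $r < f(x)$, then the move $e$ takes $x$ out of
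$\{f > r\}$ exactly when $\grad_e f(x) \ge f(x) - r$. Integrating over $r$,
\begin{equation}\label{eq:coarea}
 \int_0^1 \mu^+(\{f > r\})\, dr = \E\|\grad f\|_*, \qquad
 \int_0^1 \mu(\partial\{f > r\})\, dr = \E \max_e (\grad_e f)_+.
\end{equation}

Let $P_t f(x) = \E f(Y)$, where $Y$ is obtained from $x$ by resampling each
coordinate independently with probability $1 - e^{-t}$. We need the
hypercontractive inequality of Bonami and Beckner (see~\cite{ODonnell}), which
states that $\|P_t f\|_q \le \|f\|_2$ for $2 \le q \le 1 + e^{2t}$.

\begin{lemma}\label{lem:smooth}
 Suppose that all influences on $A \subset \{0,1\}^n$ are at most $\tau$. Let
 $0 < t \le 1$, let $r$ be uniform in $[0,1]$, and set $B = \{P_t 1_A > r\}$. Then
 \[
  \E_r \mu^+(B) \le \mu^+(A), \qquad
  \E_r \mu(A \symdiff B) \le 2\sqrt t\, \mu^+(A), \qquad
  \E_r \mu(\partial B) \le \big(\tau^{t/2}/t\big)^{1/3}.
 \]
\end{lemma}

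\begin{proof}
 Write $u_t = P_t 1_A$ and $D_i f(x) = f(x) - f(x^{\oplus i})$, where
 $x^{\oplus i}$ is $x$ with its $i$th bit flipped. The functional
 $f \mapsto \E\|\grad f\|_*$ is convex and invariant under translations of the
 cube, and $u_t$ is an average of translates of $1_A$. Together
 with~\eqref{eq:coarea}, this gives the first claim.

 For the second claim we use the argument of Ledoux~\cite{Ledoux}; see
 also~\cite{EG,EKLM} for bounds of this kind on the cube. Fix $x$, take $Y$ as
 above, and let $\rho = e^{-t}$. The variable $\E[1_A(Y) \mid Y_i]$ has variance
 $(1-\rho^2)(D_i u_t(x))^2/(4\rho^2)$. By orthogonality, these variances add up to
 at most $\Var 1_A(Y) \le 1/4$. Hence
 $\sum_i (D_i u_t)^2 \le \rho^2/(1-\rho^2) \le 1/(2t)$ everywhere. Now
 $\partial_t u_t = -\frac 12 \sum_i D_i u_t$, and the edges inside $A$ contribute
 nothing to $\E 1_A D_i u_t$. By Cauchy--Schwarz,
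 \[
  \frac{d}{dt} \E 1_A(1 - u_t)
  = \frac 12 \sum_i \E\, 1_A(x) 1_{A^c}(x^{\oplus i}) D_i u_t(x)
  \le \frac{\E\sqrt{h_A}}{2\sqrt{2t}} = \frac{\mu^+(A)}{2\sqrt t}.
 \]
 The claim follows by integrating, since
 $\E_r \mu(A \symdiff B) = \E|u_t - 1_A| = 2\,\E 1_A(1 - u_t)$.

 For the third claim, let $q = 2 + t$. Since $D_i$ commutes with $P_{t/2}$,
 hypercontractivity gives $\|D_i u_t\|_q \le \|D_i u_{t/2}\|_2 \le \sqrt\tau$.
 Therefore
 \[
  \sum_i \|D_i u_t\|_q^q \le \tau^{t/2} \sum_i \|D_i u_{t/2}\|_2^2
  = 4\tau^{t/2} \sum_{S} |S| e^{-t|S|}\, \widehat{1_A}(S)^2
  \le \frac{\tau^{t/2}}{t}.
 \]
 By~\eqref{eq:coarea},
 $\E_r \mu(\partial B) \le \E\max_i |D_i u_t| \le (\tau^{t/2}/t)^{1/q}$. This is
 enough, because $q \le 3$ and $\mu(\partial B) \le 1$.
\end{proof}

We can now prove Theorem~\ref{thm:cube}. Let $\Lambda = \log(1/\tau)$. We may
assume that $\mu^+(A) \le 1/2$ and, by increasing $C$, that $\Lambda$ is large.
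Take $t = 8(\log\Lambda)/\Lambda$ in Lemma~\ref{lem:smooth}, so that
$\E_r \mu(\partial B) \le 1/\Lambda$ and $\E_r \mu(A \symdiff B) \le \sqrt t$.
Note that $I(\mu(B)) \ge I(\mu(A)) - \sqrt 2\, \omega(\mu(A \symdiff B))$.
Applying Theorem~\ref{thm:main} to $B$ and using the concavity of $\omega$, we get
\[
 \mu^+(A) \ge \E_r \mu^+(B)
 \ge I(\mu(A)) - \sqrt 2\, \omega(\sqrt t) - 8\,\omega(1/\Lambda).
\]
The last two terms are $O(\Lambda^{-1/2}\log\Lambda)$, and
$\E\sqrt{h_A} = \sqrt 2\,\mu^+(A)$. This is the claimed bound.

\section{Nearly optimal sets}

We return to general product spaces. Call a set a \emph{counting threshold} if it
has the form $\{x : \sum_i \sigma_i(x_i) > \theta\}$, where each
$\sigma_i : \Omega_i \to \{-1,0,1\}$ vanishes at some point. On the cube, these
are exactly the sets that appear in Theorem~\ref{thm:cube-unique}.

\begin{theorem}\label{thm:unique}
 Let $A_k$ be a sequence of sets, in product spaces that may depend on $k$, with
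 \[
  \mu(A_k) \to \alpha \in (0,1), \qquad \mu(\partial A_k) \to 0, \qquad
  \mu^+(A_k) \to I(\alpha).
 \]
 Then there are counting thresholds $C_k$ with $\mu(A_k \symdiff C_k) \to 0$.
\end{theorem}

In the proof we drop the index $k$, and $o(1)$ refers to the limit
$k \to \infty$. We first show that $A$ is close to a half-space, and then that
this half-space has equal weights. Both steps use a random restriction, under
which surface area scales at most like the square root of the fraction of
surviving coordinates. This observation is also the starting point of Eldan et
al.~\cite{EKLM}.

Let $1_A = \sum_{T \subset [n]} f_T$ be the Efron--Stein decomposition
(see~\cite{ODonnell}). That is, $f_T$ depends only on the coordinates in $T$ and
has mean zero in each of them. The linear part of $1_A$ is
$\ell = \sum_i \ell_i$, where $\ell_i(x_i) = \E[1_A \mid x_i] - \mu(A)$. Put
$b = \|\ell\|_2 \le 1/2$. Note that $|\ell_i| \le 1$, that $|\grad_e \ell| \le 1$,
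and that $\E\int (\grad_e\ell)_+^2\, d\nu = b^2$. Our first observation is that a
small vertex boundary implies Lyapunov's condition for $\ell$.

\begin{lemma}\label{lem:lyapunov}
 Let $K = \E\int (\grad_e \ell)_+^3\, d\nu$. Then
 $\frac 12 \sum_i \E|\ell_i|^3 \le K \le \sqrt{\mu(\partial A)}$.
\end{lemma}

\begin{proof}
 We have $2K = \sum_i \E|\ell_i - \ell_i'|^3$, so the first inequality is
 Jensen's. For $e = (i,a)$, the function $\grad_e\ell$ depends only on $x_i$, and
 $\grad_e \ell = \E[\grad_e 1_A \mid x_i] \le \E[1_{\partial A} \mid x_i]$. Hence
 $K \le \E 1_{\partial A} G$, where $G = \int (\grad_e\ell)_+^2\, d\nu$. Now $G$
 is a sum of independent variables with values in $[0,1]$, and $\E G = b^2$. Thus
 $\E G^2 \le b^4 + b^2 \le 1$, and we conclude by Cauchy--Schwarz.
\end{proof}

Fix $0 < s \le 1/2$, and let $S \subset [n]$ contain each coordinate independently
with probability $s$. From here on, $\E$ also averages over $S$. Define
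\[
 M = \E[1_A \mid S, x_S] = \mu(A) + \ell_S + R,
\]
where $\ell_S = \sum_{i \in S} \ell_i$ and $R$ is the sum of $f_T$ over
$T \subset S$ with $|T| \ge 2$. Since $\Pr(T \subset S) = s^{|T|}$ and
$\Var 1_A \le 1/4$, orthogonality gives
\begin{equation}\label{eq:remainder}
 \E \ell_S^2 = s b^2, \qquad \E R^2 \le s^2, \qquad
 \E\int (\grad_e R)^2\, d\nu
 = 2\sum_{|T| \ge 2} |T| s^{|T|} \|f_T\|_2^2 \le s^2.
\end{equation}

The next lemma shows that $\ell$ is as large as it can be. The passage from there
to a half-space is standard; see, for example,~\cite{MORS}.

\begin{lemma}\label{lem:halfspace}
 We have $b \to I(\alpha)$, and $\ell/b$ converges in distribution to a standard
 Gaussian. Moreover, $\mu(A \symdiff H) \to 0$, where $H = \{\ell/b > z\}$ and
 $z = \Phi^{-1}(1-\alpha)$.
\end{lemma}

\begin{proof}
 Given $S$ and $x_S$, apply Theorem~\ref{thm:main} to the section of $A$ in the
 remaining coordinates. This section has measure $M$, and its vertex boundary is
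 contained in the section of $\partial A$. Each move survives with probability
 $1-s$. So, by the concavity of the square root and of $\omega$,
 \begin{equation}\label{eq:restriction}
  \E I(M) \le \sqrt{1-s}\,\mu^+(A) + 8\,\omega(\mu(\partial A))
  \le (1 - s/2) I(\alpha) + o(1).
 \end{equation}
 To bound $\E I(M)$ from below, let $X = M - \mu(A) = \ell_S + R$. Since
 $|X| \le 1$, we have $|X|^3 \le 8|\ell_S|^3 + 4R^2$. The summands of $\ell_S$ are
 independent and centered, so $\E\ell_S^4 \le 3s^2 + 2K$. By
 Lemma~\ref{lem:lyapunov} and~\eqref{eq:remainder}, it follows that
 $\E|X|^3 = O(s^{3/2}) + o(1)$. Also $\E X = 0$ and $\E X^2 \le sb^2 + s^2$. The
 function $I$ is bounded, and it is smooth near $\alpha$. Expanding it around
 $\mu(A)$ therefore gives
 \[
  \E I(M) \ge I(\alpha) - \frac{s b^2}{2I(\alpha)} - C_\alpha s^{3/2} - o(1),
 \]
 where $C_\alpha$ depends only on $\alpha$. Compare this
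 with~\eqref{eq:restriction}, and let first $k \to \infty$ and then $s \to 0$. We
 obtain $\liminf b \ge I(\alpha)$.

 Lyapunov's central limit theorem now applies to $\ell/b$. Since $\ell/b$ is
 bounded in $L^2$, we get $\mu(H) \to \alpha$ and
 $\E 1_H \ell/b \to \phi(z) = I(\alpha)$. On the other hand, $\E 1_A \ell/b = b$.
 Hence
 \[
  \E 1_{A \symdiff H}\, |\ell/b - z| = \E (1_H - 1_A)(\ell/b - z)
  = I(\alpha) - b + o(1).
 \]
 The left hand side is non-negative, so $b \to I(\alpha)$ and both sides tend to
 zero. As the limiting distribution of $\ell/b$ has no atom at $z$, this implies
 that $\mu(A \symdiff H) \to 0$.
\end{proof}

The equality of the weights comes from the Lorentz norm, which agrees with the
$L^2(\nu)$ norm only on multiples of indicators. For a function $y \ge 0$ on the
set of moves, let $d(y)$ be the distance in $L^2(\nu)$ from $y$ to the set of
non-negative multiples of indicator functions.

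\begin{lemma}\label{lem:flat}
 If $y \ge 0$, then $\|y\|_2 \le \|y\|_*$ and
 $d(y)^2 \le 2\|y\|_2 \big(\|y\|_* - \|y\|_2\big)$.
\end{lemma}

\begin{proof}
 We may assume that $y \ne 0$. For $0 \le r < \max y$, let $v_r$ be the unit
 vector in the direction of $1_{\{y > r\}}$. Then
 \[
  \|y\|_2^2 = \int_0^{\max y} \langle y, v_r\rangle \sqrt{\nu\{y > r\}}\, dr,
 \]
 and so $\langle y, v_r \rangle \ge \|y\|_2^2/\|y\|_*$ for some $r$. This implies
 the first claim. Projecting $y$ onto $v_r$ gives
 $d(y)^2 \le \|y\|_2^2 - \|y\|_2^4/\|y\|_*^2$, which implies the second.
\end{proof}

To describe the sizes of the increments of $\ell$, we define a probability
measure $\pi$ on $(0,1]$ by
\[
 \pi(U) = b^{-2}\, \E\int (\grad_e\ell)^2\, 1_{\grad_e \ell \in U}\, d\nu.
\]
It has finite support. Let $c > 0$ be a median of $\pi$.

\begin{lemma}\label{lem:scale}
 For every $\eta \in (0, 1/2)$ and all large $k$, the measure $\pi$ gives mass at
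 least $1 - 2\eta$ to the interval $[c/(1+\eta), (1+\eta)c]$.
\end{lemma}

\begin{proof}
 Consider the random vectors $y = (\grad M)_+$ and $y_0 = (\grad \ell_S)_+$. For
 $U \subset (0,1]$, let $Q(U) = \int y_0^2\, 1_{y_0 \in U}\, d\nu$. This is a sum
 of independent terms, one for each coordinate, and
 \begin{equation}\label{eq:Q}
  \E Q(U) = s b^2 \pi(U), \qquad
  \Var Q(U) \le \E\int (\grad_e\ell)_+^4\, d\nu \le K = o(1).
 \end{equation}
 Taking $U = (0,1]$, we see that $\E\|y_0\|_2 = \sqrt s\, I(\alpha) + o(1)$.
 By~\eqref{eq:remainder}, we also have $\E\|y - y_0\|_2 \le s$.

 If $e$ is a move in a coordinate of $S$, then
 $\grad_e M = \E[\grad_e 1_A \mid S, x_S]$. For all other moves, $\grad_e M = 0$.
 The convexity of $\|\cdot\|_*$ and the concavity of the square root therefore give
 \[
  \E\|y\|_* \le \E\sqrt{\nu\{(i,a) : i \in S,\ \grad_{(i,a)} 1_A = 1\}}
  \le \sqrt s\, \mu^+(A) = \sqrt s\, I(\alpha) + o(1).
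 \]
 Thus $\E(\|y\|_* - \|y\|_2) \le s + o(1)$, and $\E\|y\|_2 \le \sqrt s$ for large
 $k$. By Lemma~\ref{lem:flat} and Cauchy--Schwarz,
 \begin{equation}\label{eq:upper}
  \E\, d(y_0) \le \E\, d(y) + s \le 3 s^{3/4} + o(1).
 \end{equation}

 Let $r_1$ be the smallest number with $\pi((0, r_1]) \ge \eta$, and let $r_2$ be
 the largest number with $\pi([r_2, 1]) \ge \eta$. Then $r_1 \le c \le r_2$ and
 $\pi([r_1, r_2]) \ge 1 - 2\eta$. So it is enough to show that
 $r_2 \le (1+\eta) r_1$ for large $k$. Suppose that this fails along a
 subsequence. Then every $\gamma \ge 0$ satisfies either
 $\gamma \ge (1 + \eta/3) r_1$ or $\gamma \le (1 - \eta/3) r_2$. Consequently, the
 inequality $\dist(r, \{0, \gamma\}) \ge \eta r/3$ holds either for all
 $r \in (0, r_1]$ or for all $r \in [r_2, 1]$. It follows that
 \[
  d(y_0)^2 \ge (\eta/3)^2 \min\big\{Q((0, r_1]),\ Q([r_2, 1])\big\}.
 \]
 By~\eqref{eq:Q}, we get
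 $\E\, d(y_0) \ge \frac 13 \eta^{3/2} I(\alpha) \sqrt s - o(1)$ along the
 subsequence. For small enough $s$, this contradicts~\eqref{eq:upper}.
\end{proof}

We now finish the proof of Theorem~\ref{thm:unique} by rounding $\ell$. Let
$\zeta(r) = \dist(r, \{-c, 0, c\})$. Since $\zeta(r) \le |r|$,
Lemma~\ref{lem:scale} implies that
\[
 \sum_i \E\, \zeta(\ell_i - \ell_i')^2
 = 2b^2 \int \frac{\zeta(r)^2}{r^2}\, d\pi(r) \to 0.
\]
For each $i$, choose $a_i \in \Omega_i$ with
$\E\,\zeta(\ell_i - \ell_i(a_i))^2 \le \E\,\zeta(\ell_i - \ell_i')^2$. Let
$c\,\sigma_i(x_i)$ be a point of $\{-c, 0, c\}$ nearest to
$\ell_i(x_i) - \ell_i(a_i)$, and note that $\sigma_i(a_i) = 0$. By independence,
the function $\tilde\ell = c\sum_i (\sigma_i - \E\sigma_i)$ satisfies
\[
 \E(\ell - \tilde\ell)^2 = \sum_i \Var(\ell_i - c\,\sigma_i) \to 0.
\]
Since $\ell/b$ is asymptotically Gaussian, the counting threshold
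$\{\tilde\ell/b > z\}$ differs from $H$ on a set of measure $o(1)$. By
Lemma~\ref{lem:halfspace}, the same is true with $A$ in place of $H$. This proves
Theorem~\ref{thm:unique}.

Finally, suppose that Theorem~\ref{thm:cube-unique} fails for some $\alpha$ and
$\epsilon$. Then there are subsets $A_k$ of uniform cubes, each at distance more
than $\epsilon$ from every counting threshold, whose largest influences tend to
zero and which satisfy $\mu(A_k) \to \alpha$ and
$\limsup \mu^+(A_k) \le I(\alpha)$. Apply Lemma~\ref{lem:smooth} with $t$ chosen
as in the proof of Theorem~\ref{thm:cube}. This gives random sets $B$ and positive
numbers $\delta_k \to 0$ with
$\E_r[\mu(A_k \symdiff B) + \mu(\partial B)] \le \delta_k^2$. Some outcome $B_k$
therefore satisfies
\[
 \mu^+(B_k) + \frac{\mu(A_k \symdiff B_k) + \mu(\partial B_k)}{\delta_k}
 \le \mu^+(A_k) + \delta_k.
\]
It follows that $\mu(A_k \symdiff B_k) \to 0$ and $\mu(\partial B_k) \to 0$. In
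view of Theorem~\ref{thm:main}, it also follows that $\mu^+(B_k) \to I(\alpha)$.
By Theorem~\ref{thm:unique}, the sets $B_k$, and hence the sets $A_k$, are within
$o(1)$ of counting thresholds. This contradiction proves
Theorem~\ref{thm:cube-unique}.

\end{document}
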